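\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{propn}{Proposition}[subsection]
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\newtheorem{notation}[propn]{Notation}
\newtheorem{observation}[propn]{Observation}
\newtheorem{ex}[propn]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\xF}{\mathbb{F}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\xint}{\mathrm{int}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathsf{Cat}_{\infty}}
\newcommand{\Catsl}[1]{\mathsf{Cat}_{\infty/#1}}
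\newcommand{\Int}[1]{\mathsf{Cat}_{\infty/#1}^{\xint}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\Fbrs}{\mathsf{Fbrs}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Aract}{\mathrm{Ar}_{\act}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\actto}{\rightsquigarrow}
\newcommand{\intto}{\rightarrowtail}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

\title{Comparing Fibrous Patterns by a Retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the comparison theorem of Barkan, Haugseng and
  Steinebrunner for fibrous patterns, the analogues of $\infty$-operads over
  an algebraic pattern. Pullback of fibrous patterns is a retract of
  restriction of relative Segal objects, and the latter is an equivalence by
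  a Kan extension argument. The proof needs neither the universal property
  of the envelope nor a description of its image. It also shows that the
  extendability hypothesis of the theorem can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $\infty$-operad in the sense of Lurie \cite{HA} is an $\infty$-category
over the category $\xF_*$ of pointed finite sets that satisfies certain Segal
conditions. Such conditions make sense over many other bases, and different
bases often describe the same objects. For instance, Lurie's theory of
approximations \cite[Theorem 2.3.3.26]{HA} identifies planar
$\infty$-operads, which live over $\Delta^{\op}$, with $\infty$-operads over
the associative operad $\Ass$. Barkan, Haugseng and Steinebrunner \cite{BHS}
found a general criterion for a change of base to be an equivalence, and
deduced two further identifications:
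\begin{itemize}
\item spans of finite sets can serve as the base for Lurie's
  $\infty$-operads;
\item for a finite group $G$, spans of finite $G$-sets can serve as the base
  for the $G$-$\infty$-operads of Nardin and Shah \cite{NS}.
\end{itemize}
The purpose of this paper is to give a simpler proof of their criterion.

\subsubsection*{Fibrous patterns}
The bases in question are the \emph{algebraic patterns} of Chu and Haugseng
\cite{CH}. These are $\infty$-categories $\cO$ with a factorization system of
\emph{inert} and \emph{active} morphisms and a class of \emph{elementary}
objects. A functor $\cE\to\cO$ with cocartesian lifts of inert morphisms has
an \emph{envelope}
\[
  \Env(\cE)\colon \cO\longrightarrow\Cat,\qquad
  Y\longmapsto \cE\times_{\cO}\cO^{\act}_{/Y},
\]
which maps to $\cA_{\cO}:=\Env(\cO)$. Following \cite{BHS}, we call $\cE$ a
\emph{fibrous $\cO$-pattern} if this map is a \emph{relative Segal object}.
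This means that for every $Y\in\cO$ the square
\[
\begin{tikzcd}
  \Env(\cE)(Y) \ar[r]\ar[d] & \lim_{Y\intto E}\Env(\cE)(E) \ar[d]\\
  \cA_{\cO}(Y) \ar[r] & \lim_{Y\intto E}\cA_{\cO}(E)
\end{tikzcd}
\]
is cartesian, the limits being taken over the $\infty$-category
$\cO^{\el}_{Y/}$ of inert maps from $Y$ to elementary objects. Fibrous
$\cO$-patterns form an $\infty$-category $\Fbrs(\cO)$, which for $\cO=\xF_*$
is that of $\infty$-operads.

\subsubsection*{Comparing fibrous patterns}
We prove the following statement.

\begin{thmA}\label{thm:main}
  Let $f\colon\cO\to\cP$ be a morphism of algebraic patterns, and assume:
  \begin{enumerate}
  \item[(i)] $\cO^{\el}_{Y/}\to\cP^{\el}_{f(Y)/}$ is coinitial for every
    $Y\in\cO$;
  \item[(ii)] $f^{\el}\colon\cO^{\el}\to\cP^{\el}$ is an equivalence;
  \item[(iii)] $(\cO^{\act}_{/Y})^{\simeq}\to(\cP^{\act}_{/f(Y)})^{\simeq}$
    is an equivalence for every $Y\in\cO$;
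  \item[(iv)] $\cP$ is sound (Definition~\ref{def:sound}).
  \end{enumerate}
  Then $f^*\colon\Fbrs(\cP)\to\Fbrs(\cO)$ is an equivalence.
\end{thmA}

This is \cite[Theorem A]{BHS}, except that there $\cP$ is also assumed to be
\emph{extendable}, that is, to satisfy
$\cA_{\cP}(Y)\simeq\lim_{Y\intto E}\cA_{\cP}(E)$ for all $Y$.

The original proof shows that the envelope is a left adjoint, deduces that it
is fully faithful when sliced over $\cA_{\cO}$, characterizes its image by an
equifiberedness condition, and checks that this condition can be transferred
along $f$. More recently, Blom, Loubaton and Ruit \cite[Theorem D]{BLR} have
described weak Segal fibrations, which over a sound base are the fibrous
patterns, as complete Segal presheaves on a category of trees. They build on
Juran's description of factorization systems as double $\infty$-categories
\cite{Juran}. Their theorem offers another way to compare bases, and it does
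not assume extendability, but it passes through a change of model. The
argument below uses none of these results.

\subsubsection*{The retraction}
Let $\Aract(\cO)$ be the $\infty$-category of active arrows. Forming the
envelope is pulling back along the source functor
$s\colon\Aract(\cO)\to\cO$. This functor has a section $i$, given by the
identity arrows, so $i^*s^*\simeq\id$. We will obtain a commutative diagram
\begin{equation}\label{eq:retract}
\begin{tikzcd}
  \Fbrs(\cP)\ar[r,"s^*"]\ar[d,"f^*"'] &
  \Seg^{/\cA_{\cP}}_{\cP}\ar[r,"i^*"]\ar[d,"f^*"',"\simeq"] &
  \Fbrs(\cP)\ar[d,"f^*"]\\
  \Fbrs(\cO)\ar[r,"s^*"] &
  \Seg^{/\cA_{\cO}}_{\cO}\ar[r,"i^*"] & \Fbrs(\cO)
\end{tikzcd}
\end{equation}
whose middle column consists of relative Segal objects and whose rows compose
to the identity. Hypotheses (i)--(iii) make the middle functor an
equivalence, and (iv) ensures that $i^*$ takes values in fibrous patterns. A
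retract of an equivalence is an equivalence, so the theorem follows.

\subsubsection*{Organization}
We construct the retraction in \S\ref{sec:fact}. In \S\ref{sec:patterns} we
compare relative Segal objects and draw the one consequence of soundness that
we need. Theorem~\ref{thm:main} is proved in \S\ref{sec:comp}, which ends
with examples.

The ingredients are known, or are small variations on known results, and we
credit them where they appear. In particular,
Proposition~\ref{prop:segal} is a relative form of a theorem of Barkan
\cite{Barkan}, and Proposition~\ref{prop:fibrous} is part of
\cite[Proposition 4.2.5]{BHS}. What we add is the observation that, by
\eqref{eq:retract}, these two statements already imply the theorem. We prove
all of the ingredients here.

\subsubsection*{Conventions}
Patterns are small, and $\Cat$ is the $\infty$-category of small
$\infty$-categories. We freely use straightening, pointwise Kan extensions
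and the basic properties of factorization systems
\cite[\S\S3.2, 4.3, 5.2.8]{HTT}. A \emph{map of cocartesian fibrations} is
required to preserve cocartesian morphisms. We also use three standard facts.
\begin{enumerate}
\item[(F1)] If $u$ is cocartesian, then a composite $vu$ is cocartesian if
  and only if $v$ is \cite[Proposition 2.4.1.7]{HTT}.
\item[(F2)] By straightening, equivalences and cartesian squares of
  cocartesian fibrations over a fixed base are detected on fibers.
\item[(F3)] Given a diagram of cocartesian fibrations $\cX_k\to\cB_k$ whose
  transition functors preserve cocartesian morphisms, the limit
  $\lim\cX_k\to\lim\cB_k$ is a cocartesian fibration, and its cocartesian
  morphisms are detected componentwise. The same holds for cocartesian lifts
  of a given class of morphisms in a fixed base. (Mapping spaces in a limit
  are limits, and a limit of contractible spaces of lifts is contractible.)
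\end{enumerate}

\section{Factorization systems}\label{sec:fact}

Elementary objects play no role in this section. In \S\ref{sec:env} we define
the envelope and its retraction, and in \S\ref{sec:base} we record two
consequences of hypothesis (iii).

\subsection{The envelope and its retraction}\label{sec:env}

\begin{notation}
  Let $\cO$ be an $\infty$-category with a factorization system
  $(\cO^{\xint},\cO^{\act})$, so that each morphism factors essentially
  uniquely as an inert map ($\intto$) followed by an active map ($\actto$).
  Let $\Int{\cO}\subset\Catsl{\cO}$ be the subcategory of functors that have
  cocartesian lifts of inert maps, with the morphisms that preserve these
  lifts. We call the lifts \emph{inert} as well.

  Let $\Aract(\cO)\subset\Fun([1],\cO)$ be the full subcategory of active
  maps. We write $s,t\colon\Aract(\cO)\to\cO$ for the source and target, and
  $i\colon\cO\to\Aract(\cO)$ for the inclusion of the identities. We regard
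  $\Aract(\cO)$ as lying over $\cO$ via $t$. Its fiber at $Y$ is
  $\cO^{\act}_{/Y}$.
\end{notation}

The following lemma, from \cite[Proposition 7.3]{CH}, is already needed to
define fibrous patterns.

\begin{lemma}\label{lem:env}
  For $\pi\colon\cE\to\cO$ in $\Int{\cO}$, the composite
  $s^*\cE\to\Aract(\cO)\xrightarrow{t}\cO$ is a cocartesian fibration. Its
  cocartesian morphisms are those whose component in $\cE$ is inert.
\end{lemma}
\begin{proof}
  An object of $s^*\cE$ is a pair $(x,\omega\colon\pi x\actto Y)$. The space
  of maps from it to $(z,\psi\colon\pi z\actto Z)$ over a given
  $\gamma\colon Y\to Z$ is the fiber at $\gamma\omega$ of the bottom row of
  \[
  \begin{tikzcd}
    \Map(x',z)\ar[r]\ar[d] & \Map(\pi x',\pi z)\ar[r,"\psi_*"]\ar[d] &
    \Map(\pi x',Z)\ar[d]\\
    \Map(x,z)\ar[r] & \Map(\pi x,\pi z)\ar[r,"\psi_*"] & \Map(\pi x,Z).
  \end{tikzcd}
  \]
  Here the vertical maps come from an arbitrary inert map
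  $\lambda\colon x\to x'$. The left square is cartesian because $\lambda$ is
  cocartesian, and the right one because $\pi\lambda$ is left orthogonal to
  $\psi$. Taking fibers of the rows shows that any morphism of $s^*\cE$ with
  component $\lambda$ is cocartesian. Every $\alpha\colon Y\to Y'$ has a lift
  of this form starting at $(x,\omega)$: factor $\alpha\omega$ and lift its
  inert part. By uniqueness of cocartesian lifts there are no others.
\end{proof}

\begin{notation}\label{not:env}
  We write $\Env(\cE)\colon\cO\to\Cat$ for the straightening of $s^*\cE$, and
  put $\cA_{\cO}:=\Env(\cO)$. For $\omega\colon W\actto Y$ and
  $\alpha\colon Y\to Y'$, we denote the factorization of $\alpha\omega$ by
  $W\intto W_\alpha\actto Y'$. Thus $\Env(\cE)(\alpha)$ sends $(x,\omega)$ to
  $(x_\alpha,W_\alpha\actto Y')$, where $x\to x_\alpha$ is the inert lift of
  $W\intto W_\alpha$.
\end{notation}

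\begin{observation}[{cf.\ \cite[Proposition 2.3.2]{BHS}}]\label{obs:retract}
  Straightening identifies $\Fun(\cO,\Cat)_{/\cA_{\cO}}$ with the subcategory
  of $\Catsl{\Aract(\cO)}$ whose objects and morphisms are maps of
  cocartesian fibrations over $\cO$. Pullback along $s$ and $i$ then gives
  functors
  \[
    \Int{\cO}\xrightarrow{\ s^*\ }\Fun(\cO,\Cat)_{/\cA_{\cO}}
    \xrightarrow{\ i^*\ }\Int{\cO}.
  \]
  For $s^*$ this is Lemma~\ref{lem:env}. The same lemma shows that $i$ is a
  morphism in $\Int{\cO}$, so by (F3) the fiber product
  $i^*\cX=\cO\times_{\Aract(\cO)}\cX$ is a pullback in $\Int{\cO}$. Since
  $si\simeq\id$, we have $i^*s^*\simeq\id$.
\end{observation}

\subsection{Change of base}\label{sec:base}

In this subsection $f\colon\cO\to\cP$ is a functor that preserves inert and
active maps and satisfies (iii). The first assertion below is
\cite[Lemma 5.1.4]{BHS}.

\begin{lemma}\label{lem:base}
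  The functor $f$ induces an equivalence $\cA_{\cO}\simeq f^*\cA_{\cP}$, and
  there is a commutative diagram
  \[
  \begin{tikzcd}
    \Int{\cP}\ar[r,"s^*"]\ar[d,"f^*"'] &
    \Fun(\cP,\Cat)_{/\cA_{\cP}}\ar[r,"i^*"]\ar[d,"f^*"] &
    \Int{\cP}\ar[d,"f^*"]\\
    \Int{\cO}\ar[r,"s^*"] &
    \Fun(\cO,\Cat)_{/\cA_{\cO}}\ar[r,"i^*"] & \Int{\cO}.
  \end{tikzcd}
  \]
\end{lemma}
\begin{proof}
  The induced functor $\bar f\colon\Aract(\cO)\to\Aract(\cP)$ commutes with
  $s$, $t$ and $i$, and preserves cocartesian morphisms by
  Lemma~\ref{lem:env}. On fibers it is
  $\cO^{\act}_{/Y}\to\cP^{\act}_{/f(Y)}$, which is essentially surjective by
  (iii). It is also fully faithful by (iii), since the spaces of maps into
  $W\actto Y$ are the fibers of
  $(\cO^{\act}_{/W})^{\simeq}\to(\cO^{\act}_{/Y})^{\simeq}$, and likewise in
  $\cP$. This proves the first assertion. It follows that $\bar f$ is the
  base change of $f$ along $t$, so the middle vertical functor is pullback
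  along $\bar f$. The squares commute because $s\bar f\simeq fs$ and
  $\bar f i\simeq if$.
\end{proof}

The next lemma rests on the description of left Kan extensions by active maps
from \cite[\S7]{CH}. We write $k$ for both inclusions $\cO^{\xint}\to\cO$ and
$\cP^{\xint}\to\cP$, and $g\colon\cO^{\xint}\to\cP^{\xint}$ for the
restriction of $f$.

\begin{lemma}\label{lem:lan}
  For every $F\colon\cP^{\xint}\to\Cat$, the Beck--Chevalley map of left Kan
  extensions $k_!g^*F\to f^*k_!F$ is an equivalence.
\end{lemma}
\begin{proof}
  At $Y\in\cO$ this is the map of colimits induced by the bottom functor in
  \[
  \begin{tikzcd}
    (\cO^{\act}_{/Y})^{\simeq}\ar[r,"\simeq"]\ar[d] &
    (\cP^{\act}_{/f(Y)})^{\simeq}\ar[d]\\
    \cO^{\xint}\times_{\cO}\cO_{/Y}\ar[r] &
    \cP^{\xint}\times_{\cP}\cP_{/f(Y)}.
  \end{tikzcd}
  \]
  For either vertical functor, the comma $\infty$-category under an object
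  $h$ of the target is the space of inert--active factorizations of $h$,
  which is contractible. Both are therefore cofinal by Quillen's Theorem~A
  \cite[Theorem 4.1.3.1]{HTT}, and the claim follows.
\end{proof}

\section{Algebraic patterns}\label{sec:patterns}

We now bring in the elementary objects. In \S\ref{sec:segal} we show that the
middle functor in \eqref{eq:retract} is an equivalence, and in
\S\ref{sec:sound} we discuss soundness.

\subsection{Relative Segal objects}\label{sec:segal}

\begin{defn}
  An \emph{algebraic pattern} is an $\infty$-category $\cO$ with a
  factorization system as above and a full subcategory
  $\cO^{\el}\subset\cO^{\xint}$. A \emph{morphism} of patterns is a functor
  preserving $\cO^{\xint}$, $\cO^{\act}$ and $\cO^{\el}$. We put
  $\cO^{\el}_{Y/}:=\cO^{\el}\times_{\cO^{\xint}}\cO^{\xint}_{Y/}$.

  A map $X\to A$ in $\Fun(\cO,\Cat)$ is a \emph{relative Segal object} if
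  \[
    X(Y)\longrightarrow
    A(Y)\times_{\lim_{E\in\cO^{\el}_{Y/}}A(E)}\lim_{E\in\cO^{\el}_{Y/}}X(E)
  \]
  is an equivalence for all $Y\in\cO$. These span a full subcategory
  $\Seg^{/A}_{\cO}\subset\Fun(\cO,\Cat)_{/A}$. As limits commute with
  pullbacks, relative Segal objects are stable under base change.
\end{defn}

For $A$ terminal, the following result is due to Barkan \cite{Barkan},
building on \cite[Proposition 6.3]{CH}; see \cite[Proposition 3.1.16]{BHS}.
Allowing a general $A$ is what removes the need for extendability.

\begin{propn}\label{prop:segal}
  Let $f\colon\cO\to\cP$ be a morphism of patterns satisfying
  \textup{(i)--(iii)}. For any $A\colon\cP\to\Cat$, restriction is an
  equivalence
  \[ f^*\colon\Seg^{/A}_{\cP}\isoto\Seg^{/f^*A}_{\cO}. \]
\end{propn}
\begin{proof}
  For $I\to\cP$, put $D(I):=\Fun(I,\Cat)_{/A|_I}$. If $u\colon I\to J$ is a
  functor over $\cP$, then $u^*\colon D(J)\to D(I)$ has a left adjoint $u_!$,
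  given by ordinary left Kan extension, and a right adjoint
  \[ u_*X:=A|_J\times_{\Ran_u(A|_I)}\Ran_uX. \]
  Let $j$ denote either of the full inclusions $\cO^{\el}\to\cO^{\xint}$ and
  $\cP^{\el}\to\cP^{\xint}$. Then $j_*$ is fully faithful, and we write
  $S(\cO)\subset D(\cO^{\xint})$ and $S(\cP)\subset D(\cP^{\xint})$ for its
  images. The maps in the relative Segal condition are the components of the
  unit $\id\to j_*j^*$. So $X\in D(\cO)$ is a relative Segal object exactly
  when $k^*X\in S(\cO)$, and likewise for $\cP$.

  We first treat the inert subcategories. The functor $g^*$ takes $S(\cP)$
  into $S(\cO)$ by (i), and $g_*$ takes $S(\cO)$ into $S(\cP)$ because
  $g_*j_*\simeq j_*f^{\el}_*$. Moreover, $j^*$ identifies
  $g^*\colon S(\cP)\to S(\cO)$ with restriction
  $D(\cP^{\el})\to D(\cO^{\el})$, which is an equivalence by (ii). Hence
  $g^*\dashv g_*$ restricts to an adjoint equivalence $S(\cP)\simeq S(\cO)$.

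  Now $k^*f^*\simeq g^*k^*$, and passing to right adjoints in
  Lemma~\ref{lem:lan} shows that the Beck--Chevalley map $k^*f_*\to g_*k^*$
  is an equivalence too. Thus $f^*$ and $f_*$ preserve relative Segal
  objects, and $k^*$ carries the unit and counit of $f^*\dashv f_*$ to those
  of $g^*\dashv g_*$. Since $k^*$ is conservative, the unit and counit are
  invertible on relative Segal objects.
\end{proof}

\subsection{Sound patterns}\label{sec:sound}

Let $\omega\colon W\actto Y$ be an active map in a pattern $\cP$.
Factorization (Notation~\ref{not:env}) gives a functor
$\cP^{\el}_{Y/}\to\cP^{\xint}_{W/}$, sending $\alpha$ to $W\intto W_\alpha$.

\begin{defn}[{\cite[Definition 3.3.4]{BHS}}]\label{def:sound}
  Let $\cP^{\el}(\omega)$ be the comma $\infty$-category of this functor and
  the inclusion $\cP^{\el}_{W/}\to\cP^{\xint}_{W/}$. Its objects are thus
  pairs $(\alpha\colon Y\intto E,\ W_\alpha\intto E')$ with $E$ and $E'$
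  elementary. The pattern $\cP$ is \emph{sound} if the projection
  $\cP^{\el}(\omega)\to\cP^{\el}_{W/}$ is coinitial for every active
  $\omega$.
\end{defn}

\begin{lemma}[{cf.\ \cite[Lemma 3.3.8]{BHS}}]\label{lem:sound}
  Let $X\to A$ be a relative Segal object on a sound pattern $\cP$, and let
  $\omega\colon W\actto Y$ be active. Then the left square in
  \[
  \begin{tikzcd}
    X(W)\ar[r]\ar[d] & \lim_{\alpha}X(W_\alpha)\ar[r]\ar[d] &
    \lim_{\alpha}\lim_{W_\alpha\intto E'}X(E')\ar[d]\\
    A(W)\ar[r] & \lim_{\alpha}A(W_\alpha)\ar[r] &
    \lim_{\alpha}\lim_{W_\alpha\intto E'}A(E')
  \end{tikzcd}
  \]
  is cartesian, where $\alpha$ ranges over $\cP^{\el}_{Y/}$.
\end{lemma}
\begin{proof}
  The right square is a limit of cartesian squares, so it suffices to show
  that the outer one is cartesian. The projection
  $\cP^{\el}(\omega)\to\cP^{\el}_{Y/}$ is a cartesian fibration with fibers
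  $\cP^{\el}_{W_\alpha/}$, so the double limits are limits over
  $\cP^{\el}(\omega)$. By soundness they are limits over $\cP^{\el}_{W/}$.
  The outer square is then cartesian by the relative Segal condition at $W$.
\end{proof}

\section{The comparison theorem}\label{sec:comp}

In \S\ref{sec:fbrs} we check that the retraction produces fibrous patterns
and deduce Theorem~\ref{thm:main}. Some examples follow in \S\ref{sec:ex}.

\subsection{Fibrous patterns as a retract}\label{sec:fbrs}

\begin{defn}[{\cite[Definition 4.1.2]{BHS}}]
  For a pattern $\cO$, let $\Fbrs(\cO)\subset\Int{\cO}$ be the full
  subcategory of those $\cE$ for which $\Env(\cE)\to\cA_{\cO}$ is a relative
  Segal object. In other words, it is the preimage of
  $\Seg^{/\cA_{\cO}}_{\cO}$ under $s^*$.
\end{defn}

The next proof follows \cite[Lemma 4.2.4 and Proposition 4.2.5]{BHS}.

\begin{propn}\label{prop:fibrous}
  If $\cP$ is sound, then $i^*$ takes $\Seg^{/\cA_{\cP}}_{\cP}$ into
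  $\Fbrs(\cP)$.
\end{propn}
\begin{proof}
  Let $X\to\cA_{\cP}$ be a relative Segal object, with unstraightening
  $\cX\to\cB:=\Aract(\cP)$. The envelope is given objectwise by base change,
  so it preserves the pullback $i^*\cX=\cP\times_{\cB}\cX$. Hence
  $\Env(i^*\cX)\to\cA_{\cP}$ is a base change of $\Env(\cX)\to\Env(\cB)$, and
  it suffices to show that the latter is a relative Segal object.

  Let $F\colon\cP\to\Cat$ be any functor, with unstraightening $\cF$. For
  each $Y$ the projection
  \[
    \Env(\cF)(Y)=\cF\times_{\cP}\cP^{\act}_{/Y}\longrightarrow
    \cP^{\act}_{/Y}
  \]
  is a cocartesian fibration with fiber $F(W)$ at $\omega\colon W\actto Y$.
  Its cocartesian morphisms are those whose component $x\to x'$ in $\cF$ is
  cocartesian. The functors $\Env(\cF)(\alpha)$ preserve these: in the square
  \[
  \begin{tikzcd}
    x\ar[r]\ar[d,tail] & x'\ar[d,tail]\\
    x_\alpha\ar[r] & x'_\alpha
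  \end{tikzcd}
  \]
  three sides are cocartesian, and so the fourth is by (F1). By (F3), the
  canonical functor
  \[
    \sigma_F\colon\Env(\cF)(Y)\longrightarrow
    \cP^{\act}_{/Y}\times_{\lim_{Y\intto E}\cP^{\act}_{/E}}
    \lim_{Y\intto E}\Env(\cF)(E)
  \]
  is therefore a map of cocartesian fibrations over $\cP^{\act}_{/Y}$. It is
  natural in $F$, and on the fibers at $\omega$ it is
  $F(W)\to\lim_\alpha F(W_\alpha)$.

  By pasting of pullbacks, the relative Segal condition at $Y$ for
  $\Env(\cX)\to\Env(\cB)$ says that the naturality square of $\sigma$ at
  $X\to\cA_{\cP}$ is cartesian. By (F2) this can be checked on the fibers at
  each $\omega$, where it is Lemma~\ref{lem:sound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:base} we have $f^*\cA_{\cP}\simeq\cA_{\cO}$, so
  Proposition~\ref{prop:segal} gives an equivalence
  \[ f^*\colon\Seg^{/\cA_{\cP}}_{\cP}\isoto\Seg^{/\cA_{\cO}}_{\cO} \]
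  with inverse $f_*$. The same lemma says that $f^*$ commutes with $s^*$ and
  $i^*$. In particular, $f^*$ takes $\Fbrs(\cP)$ into $\Fbrs(\cO)$. In the
  other direction, Proposition~\ref{prop:fibrous} provides the functor
  \[ G:=i^*f_*s^*\colon\Fbrs(\cO)\longrightarrow\Fbrs(\cP). \]
  Using Observation~\ref{obs:retract}, we compute in $\Int{\cP}$ and
  $\Int{\cO}$, respectively:
  \[
    Gf^*\simeq i^*f_*f^*s^*\simeq i^*s^*\simeq\id,\qquad
    f^*G\simeq i^*f^*f_*s^*\simeq i^*s^*\simeq\id.
  \]
  As fibrous patterns form full subcategories, $G$ is inverse to $f^*$.
\end{proof}

\subsection{Examples}\label{sec:ex}

The applications in \cite[\S5]{BHS}, including the one to
$G$-$\infty$-operads, are obtained there by verifying the hypotheses of
Theorem~\ref{thm:main}, and they carry over unchanged. We give one example
with a base that is not extendable, and one showing that soundness cannot
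also be omitted.

\begin{ex}
  Fix $m\geq2$. Let $\cO\subset\Delta^{\op}$ and $\cP\subset\Ass$ be the full
  subcategories on the objects $[n]$ and $\langle n\rangle$ with $n\leq m$,
  with the usual inert and active maps and with $[1]$ and $\langle1\rangle$
  elementary. Let $f$ be the restriction of the functor
  $\mathrm{Cut}\colon\Delta^{\op}\to\Ass$ of
  \cite[Construction 4.1.2.9]{HA}. Both sides of (i) are sets with $n$
  elements, and both sides of (ii) are points. Both sides of (iii) are
  equivalent to the set of tuples $(a_1,\dots,a_n)$ of nonnegative integers
  with sum at most $m$. For an active map $\omega$ in $\cP$, the functor in
  Definition~\ref{def:sound} is the bijection from the disjoint union of the
  fibers of $\omega$ to its source, so $\cP$ is sound. Hence
  $\Fbrs(\cP)\simeq\Fbrs(\cO)$. However, $\cP$ is not extendable: a pair of
  $m$-ary operations does not come from $\cP^{\act}_{/\langle2\rangle}$.
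\end{ex}

\begin{ex}
  Let $\cP=[1]$, with all maps active and with $0$ the only elementary
  object. The inclusion of $\cO=\{0\}$ satisfies (i)--(iii), and
  $\Fbrs(\cO)\simeq\Cat$. But $\cP^{\el}_{1/}$ is empty, so the relative
  Segal condition at $1$ forces a fibrous pattern $\cE\to\cP$ to be an
  equivalence. Thus $\Fbrs(\cP)$ is a point, and Theorem~\ref{thm:main} fails
  without (iv).
\end{ex}

\end{document}
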